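\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\diag{{\rm diag}}
\def\adj{{\rm adj}}
\def\dd{\,{\rm d}}
\def\one{{\bf 1}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cR{{\mathcal R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent {\bf Proof:}}{$\Box$ \vspace{2 ex}}

\title{On the number of numerical semigroups of fixed embedding dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

A {\it numerical semigroup} is a submonoid $S$ of $\Z_{\geq0}$ with finite complement. The size of the complement is the {\it genus} $g(S)$, and its largest element is the {\it Frobenius number} $F(S)$. The two basic counting theorems for these objects are as follows.

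\begin{theorem}[Zhai \cite{Zhai}]\label{zhai}
The number of numerical semigroups of genus $g$ is asymptotic to a positive constant times $\bigl(\frac{1+\sqrt5}{2}\bigr)^g$.
\end{theorem}

\begin{theorem}[Backelin \cite{Backelin}]\label{backelin}
As $F\to\infty$ through integers of fixed parity, the number of numerical semigroups with Frobenius number $F$ is asymptotic to a positive constant times $2^{F/2}$.
\end{theorem}

Theorem~\ref{zhai} confirmed the Fibonacci-like growth conjectured by Bras-Amor\'os~\cite{BA}. Both counts have also been studied with other invariants prescribed (see, e.g., \cite{Kaplan2}, \cite{SLi}). For instance, if the least positive element of $S$ is fixed, then the count by genus is eventually a quasipolynomial~\cite{Kaplan1}.

Much less is known when one fixes the {\it embedding dimension} $e$, that is, the size of the unique minimal generating set of $S$. This amounts to counting monomial curves of embedding dimension $e$ by their $\delta$-invariant. For $e=2$, Sylvester's formulae $g=(a-1)(b-1)/2$ and $F=ab-a-b$ turn the question into a divisor problem, which was investigated by Eliahou and Ram\'{\i}rez Alfons\'{\i}n~\cite{ER1,ER2}. For $e\geq3$ there are no such formulae. To our knowledge, not even the order of magnitude of the count has been determined for any $e\geq3$.

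The closest results concern generators $a_1,\dots,a_e$ of comparable size. In this setting Ustinov~\cite{Ustinov} and Vorob'ev~\cite{Vorobev} found mean values of $F$ and $g$ for $e=3$. Marklof~\cite{Marklof} proved for all $e$ that $F/(a_1\cdots a_e)^{1/(e-1)}$ has a limiting distribution, and Li~\cite{HLi} gave a rate of convergence. Marklof's theorem produces $\gg X^{e-1}$ semigroups with $F\leq X$. As we shall see, however, semigroups whose generators have comparable size make up a vanishing proportion of the total.

In this article we obtain the asymptotics of the total, for every $e\geq3$, with all logarithmic lower order terms and a power-saving error.

\begin{theorem}\label{main}
Let $e\geq3$. Let $N_e(X)$ $($resp.\ $M_e(X))$ be the number of numerical semigroups of embedding dimension $e$ whose genus $($resp.\ Frobenius number$)$ is at most $X$. There exist $\delta=\delta(e)>0$ and polynomials $P_e$, $Q_e$ of degree exactly $e-1$ such that
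\begin{equation}
\begin{array}{rcl}
N_e(X)&=&X^{e-1}P_e(\log X)+O(X^{e-1-\delta});\\[.08in]
M_e(X)&=&X^{e-1}Q_e(\log X)+O(X^{e-1-\delta}).
\end{array}
\end{equation}
\end{theorem}

For three generators we evaluate the leading coefficients.

\begin{theorem}\label{three}
We have $N_3(X)\sim C_gX^2\log^2X$ and $M_3(X)\sim C_FX^2\log^2X$, where
\begin{equation}
\begin{array}{rclcl}
C_g&=&\displaystyle\frac1{\pi^2\zeta(3)}\int_0^1\frac{\log(2+t-t^2)}{1+t-t^2}\dd t&\approx&0.05589;\\[.18in]
C_F&=&\displaystyle\frac{3L(2,\chi_{-3})-\zeta(2)}{4\pi^2\zeta(3)}&\approx&0.01473,
\end{array}
\end{equation}
and $\chi_{-3}$ is the nontrivial character modulo $3$.
\end{theorem}

We also show that no individual genus falls far below the average given by Theorem~\ref{main}.

\begin{theorem}\label{single}
Let $e\geq3$, and let $n(g,e)$ be the number of numerical semigroups of genus $g$ and embedding dimension $e$. For every sufficiently large $g$,
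\begin{equation}\label{lower}
n(g,e)\gg \frac{g^{e-2}(\log g)^{e-1}}{\log\log g}.
\end{equation}
Moreover, $n(g,e)=g^{e-2}(\log g)^{e-1+o(1)}$ as $g\to\infty$ through a set of density one.
\end{theorem}

Theorem~\ref{main} is a special case of a result that also describes the lattice of relations among the generators, and identifies the leading coefficients for all $e$. Put $d=e-1$ and $H=\{y\in\R^e:\sum y_i=0\}$, and give $H$ the measure $\dd y_1\cdots\dd y_d$. For $y\in H$ set $\|y\|=e\max_i(-y_i)$. This is an asymmetric norm whose unit ball is a simplex. For a lattice $\Lambda\subset H$, define
\[
\ell_\Lambda(y)=\min_{\lambda\in\Lambda}\|y-\lambda\|,
\]
and let $\rho(\Lambda)$ and $\gamma(\Lambda)$ be the maximum and the mean of $\ell_\Lambda$ on $H/\Lambda$. Let $\cL$ be the space of lattices of covolume one in $H$, with its invariant probability measure $\dd\Lambda$. Write $[\Lambda]\in\cL$ for the rescaling of a lattice $\Lambda$. Finally, let $\cA$ be the set of ordered $e$-tuples $a$ that minimally generate a numerical semigroup, and put
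\[
\Lambda_a=\{(a_1z_1,\dots,a_ez_e):z\in\Z^e,\ a\cdot z=0\}\subset H.
\]

\begin{theorem}\label{general}
Let $e\geq3$, and let $h:\cL\to\R_{\geq0}$ be either constant, or smooth and compactly supported. There exist $\delta=\delta(e)>0$ and a polynomial $P$ of degree at most $d$ such that
\begin{equation}
\sum_{a\in\cA,\ g(a)\leq X}h([\Lambda_a])=X^{d}P(\log X)+O(X^{d-\delta}).
\end{equation}
The coefficient of $P$ in degree $d$ is
\begin{equation}\label{leading}
\frac1{d!\,\zeta(e)}\int_\cL h(\Lambda)\gamma(\Lambda)^{-d}\dd\Lambda.
\end{equation}
The same holds with $F$ and $\rho$ in place of $g$ and $\gamma$.
\end{theorem}

Each semigroup corresponds to $e!$ elements of $\cA$, so the case $h=1/e!$ is Theorem~\ref{main}. For general $h$, the theorem says that the relation lattices are equidistributed for the probability measure proportional to $\gamma^{-d}\dd\Lambda$ or $\rho^{-d}\dd\Lambda$, according to the ordering.

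The proofs proceed in four steps. First, in Sections~2 and~3, we parametrize $\cA$ by $\GL_d(\Z)$-orbits of integral $e\times d$ matrices. We express $F$ and $g$ through $\rho$ and $\gamma$, which are homogeneous of degree one in each row of the matrix. The $e$ rows can be scaled independently, and this is the source of the factor $(\log X)^{e-1}$.

Second, in Section~4, we replace the count of orbits by a weighted count of matrices, using Bhargava's device of averaging over fundamental domains (\cite{Bhargava}; see also \cite[\S5.3]{BST}). We then bound the contribution of the cusp, and the tail of the sieve for coprimality of the generators. The latter is a variant of Ekedahl's sieve~\cite{Ekedahl} that allows some of the rows to stay bounded.

Third, in Section~5, we carry out the count. Matrices with some short rows contribute to the lower coefficients of $P$, and their number is not approximated by a volume. We therefore sum over the short rows and integrate over the long ones. This is a form of the slicing used by Bhargava, Shankar, and Tsimerman~\cite[\S6]{BST} for one coefficient of a binary cubic form; here it is applied to all subsets of the rows at once.

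Finally, we prove Theorem~\ref{three} in Section~6 using an explicit fundamental domain, and Theorem~\ref{single} in Section~7 using a cone of matrices on which the genus is a polynomial.

\vspace{.1in}
\noindent{\bf Remark 1.} We have not tried to optimize $\delta$. We do not obtain an asymptotic formula for the individual numbers $n(g,e)$.

\vspace{.1in}
\noindent{\bf Remark 2.} Implied constants may depend on $e$ and $h$, while exponents written $O(1)$ depend only on $e$. We write $|\cdot|$ for Euclidean length, $\one=(1,\dots,1)$, and $\sigma={\rm Re}\,s$.

\section{The genus and the Frobenius number as lattice invariants}

The definitions of $\Lambda_a$, $g(a)$, and $F(a)$ make sense for any vector $a$ of $e$ positive integers with greatest common divisor $1$. The first formula below is due to Kannan~\cite{Kannan}. The second is its analogue for the mean; compare the treatment of distances in circulant graphs in~\cite{MS}.

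\begin{proposition}\label{formulae}
The lattice $\Lambda_a$ has covolume $a_1\cdots a_e$, and
\[
F(a)=\rho(\Lambda_a)-\sum_i a_i,\qquad g(a)-\frac12=\gamma(\Lambda_a)-\frac12\sum_ia_i.
\]
\end{proposition}

\begin{proof}
Let $L=\{z\in\Z^e:a\cdot z=0\}$. Its projection to the first $d$ coordinates has index $a_e$ in $\Z^d$, which gives the covolume.

Let $S$ be the semigroup generated by $a$, and let $E$ be the complement of $L+\R_{\geq0}^e$ in $\R^e$. Then $E$ is the union of the cubes $z+[0,1)^e$ over those $z\in\Z^e$ with $a\cdot z\notin S$. For $w\in\R^e$, write $(a_iw_i)_i=y+(t/e)\one$ with $y\in H$ and $t=a\cdot w$. In these coordinates $E$ is given by $t<\ell_{\Lambda_a}(y)$. Computing the supremum of $t$ on $E$ from each description gives the first formula.

Next we compute the volume of $\{w\in E:t\geq0\}/L$. Since $\dd w=\dd y\dd t/(a_1\cdots a_e)$, the second description gives $\gamma(\Lambda_a)$. In the first there is one cube for each integer outside $S$, so the volume is
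\[
g(a)+\sum_{n\geq1}{\rm Vol}\{w\in[0,1)^e:a\cdot w\geq n\}=g(a)+\int_{[0,1)^e}\lfloor a\cdot w\rfloor\dd w.
\]
The integral is $\frac12\sum a_i-\frac12$, because $a\cdot w$ is uniformly distributed modulo~$1$.
\end{proof}

\begin{lemma}\label{basic}
The functions $\rho$ and $\gamma$ are homogeneous of degree one. For every lattice $\Lambda\subset H$:
\begin{itemize}
\item[{\rm (a)}] $\gamma(\Lambda)\asymp\rho(\Lambda)\gg{\rm covol}(\Lambda)^{1/d}$;
\item[{\rm (b)}] the vectors of a Minkowski-reduced basis of $\Lambda$ have length $O(\rho(\Lambda))$;
\item[{\rm (c)}] if $\theta\in\GL(H)$ is near the identity, then replacing $\Lambda$ by $\theta\Lambda$ multiplies $\rho$ and $\gamma$ by $1+O(|\theta-1|)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\ell'(y)$ be the Euclidean distance from $y$ to $\Lambda$, so that $\ell'\asymp\ell_\Lambda$. Averaging the inequality $\ell'(y_0)\leq\ell'(y)+\ell'(y_0-y)$ over $y$ shows that the maximum of $\ell'$ is at most twice its mean. The lower bound in (a) follows by comparing volumes. Part (b) holds because the last successive minimum is at most $2\max\ell'$. Part (c) follows from $\|\theta y\|=(1+O(|\theta-1|))\|y\|$.
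\end{proof}

To treat the two orderings together, let $(\phi,\kappa)$ be either $(\gamma,\frac12)$ or $(\rho,1)$, and set
\[
f(a)=\phi(\Lambda_a)-\kappa\sum_ia_i.
\]
Thus $f$ is $g-\frac12$ or $F$. Suppose that $a\in\cA$, and let $m=\min a_i$. Then $m\leq F+1$, and $a_i-m$ is a gap whenever $a_i\neq m$. Hence $a_i\leq 3F$ for all $i$. Also $F\leq2g-1$, since $n$ and $F-n$ cannot both lie in the semigroup. In either case $\kappa a_i\leq3f(a)$, and so
\begin{equation}\label{comparable}
f(a)\geq\phi(\Lambda_a)/(4e)\qquad(a\in\cA).
\end{equation}

\section{A parametrization by integral matrices}

Let $V$ be the set of real $e\times d$ matrices $B$ of rank $d$ whose rows $r_1,\dots,r_e$ satisfy a linear relation with all coefficients positive. Let $a_i(B)$ be the absolute value of the minor obtained by deleting $r_i$. Then every $a_i(B)$ is positive, and the relation is $\sum a_i(B)r_i=0$. Therefore
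\[
\Lambda(B)=\diag(a(B))\,B\,\Z^d
\]
is a lattice in $H$, of covolume $\prod a_i(B)$. The group $\Gamma=\GL_d(\Z)$ acts freely on $V$ on the right, preserving $a(B)$ and $\Lambda(B)$. Multiplying one row of $B$ by $t>0$ multiplies $\Lambda(B)$ by $t$.

Let $V_\Z$ be the set of integral matrices in $V$. We call $B\in V_\Z$ {\it primitive} if the $a_i(B)$ have no common factor. We call it {\it redundant} if there are an index $i$ and a nonzero $k\in\Z^d$ such that
\begin{equation}\label{redundant}
r_i\cdot k\leq1,\qquad r_j\cdot k\leq0\quad(j\neq i).
\end{equation}

\begin{proposition}\label{param}
The map $B\mapsto a(B)$ is a bijection from the $\Gamma$-orbits of primitive, non-redundant matrices in $V_\Z$ to $\cA$. Under it, $\Lambda(B)=\Lambda_a$.
\end{proposition}

\begin{proof}
The primitive matrices with $a(B)=a$ are exactly those whose columns form a basis of $\{z\in\Z^e:a\cdot z=0\}$. If (\ref{redundant}) holds, then $z=Bk$ is nonzero and $a\cdot z=0$, which forces $z_i=1$. Thus (\ref{redundant}) is soluble precisely when $a_i$ is a nonnegative integral combination of the other $a_j$.
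\end{proof}

Let $\cB=\{B\in V:a(B)=\one\}$. This is the set of bases of lattices in $\cL$, so $\cB/\Gamma=\cL$. Every $B\in V$ is uniquely of the form $\diag(x)B_0$ with $x\in\R_{>0}^e$ and $B_0\in\cB$. Explicitly,
\begin{equation}\label{coords}
x_i=\frac{(a_1\cdots a_e)^{1/d}}{a_i},\qquad a_i=\frac{x_1\cdots x_e}{x_i},\qquad \Lambda(B)=x_1\cdots x_e\cdot B_0\Z^d.
\end{equation}
This identifies $V/\Gamma$ with $\R_{>0}^e\times\cL$. We write $B'$ for the matrix formed by the first $d$ rows of $B$, and $a'=(a_1,\dots,a_d)$, so that $a'B'=-a_er_e$.

\begin{proposition}\label{measure}
On $V/\Gamma$, Lebesgue measure is given by
\[
\dd B=(e-1)\,\zeta(2)\cdots\zeta(d)\,(x_1\cdots x_e)^d\,\frac{\dd x_1}{x_1}\cdots\frac{\dd x_e}{x_e}\dd\Lambda.
\]
\end{proposition}

\begin{proof}
By Minkowski's volume formula (see \cite{Siegel}), the part of $\GL_d(\R)/\Gamma$ with $|\det|\leq t$ has Lebesgue measure $\zeta(2)\cdots\zeta(d)t^d/d$. Hence $\dd B'$ is the product of $\zeta(2)\cdots\zeta(d)a_e^{d-1}\dd a_e$ and the invariant probability measure on unimodular lattices. For fixed $B'$ we have $\dd r_e=a_e^{1-d}\dd a'$. The lattice $[\Lambda(B)]$ is obtained from the unimodular rescaling of $B'\Z^d$ by a volume-preserving linear map depending only on $a$. Thus $\dd B=\zeta(2)\cdots\zeta(d)\dd a\dd\Lambda$. Finally, the linear map $\log x\mapsto\log a$ has determinant $\pm(e-1)$.
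\end{proof}

In Sections~6 and~7 we compute $\rho$ and $\gamma$ from the {\it staircase}
\begin{equation}\label{stair}
\Pi(B)=\R_{\geq0}^d\setminus\bigcup_{k\in\Z^d,\ r_e\cdot k<0}(B'k+\R_{\geq0}^d),
\end{equation}
a continuous form of the Ap\'ery set. It consists of the points $z\geq0$ that minimize $a'\cdot z$ among the nonnegative points of $z+B'\Z^d$. It meets every class modulo $B'\Z^d$, and two of its points in the same class differ by some $B'k$ with $r_e\cdot k=0$.

\begin{lemma}\label{stairlemma}
If $\Pi(B)$ meets every class exactly once, then $\rho(\Lambda(B))$ and $\gamma(\Lambda(B))$ are the essential supremum and the mean of $a'\cdot z$ on $\Pi(B)$.
\end{lemma}

\begin{proof}
A class meets the simplex $\{z\geq0:a'\cdot z\leq t\}$ if and only if its representative in $\Pi(B)$ lies in that simplex. The map $z\mapsto(a_1z_1,\dots,a_dz_d,-a'\cdot z)$ takes $B'\Z^d$ to $\Lambda(B)$, and the simplex to a translate of $\{\|y\|\leq t\}$. So $a'\cdot z$ on $\Pi(B)$ has the same distribution as $\ell_{\Lambda(B)}$ on $H/\Lambda(B)$.
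\end{proof}

\section{Averaging and tail estimates}

We shall deduce Theorem~\ref{general} from the analytic properties of
\[
Z(s)=\sum_{a\in\cA}h([\Lambda_a])f(a)^{-s}.
\]
In this section we approximate $Z(s)$, for $\sigma>d$, by series that involve only a compact set of lattices and finitely many congruence conditions.

\subsection{Averaging over fundamental domains}

Let $\cF\subset\cB$ be a measurable fundamental domain for $\Gamma$ consisting of Minkowski-reduced bases. Fix a smooth, compactly supported function $\Psi\geq0$ on $\SL(H)$ with integral $1$, and define
\[
\omega(B)=\int_{\SL(H)}\Psi(\theta)\,1_\cF(\theta B_0)\dd\theta\qquad(B=\diag(x)B_0\in V).
\]
Then $\omega$ is unchanged by scaling the rows, and its values on any $\Gamma$-orbit sum to $1$. Replacing $B_0$ by $\theta B_0$ amounts to translating $\Psi$, so it changes $\omega$ by $O(|\theta-1|)$. By Lemma~\ref{basic}(b), we have $|B_0|\ll\rho(B_0\Z^d)$ wherever $\omega\neq0$.

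Let $\psi$ be a nonincreasing Lipschitz function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $T\geq2$ put
\[
w_T(B)=\omega(B)\,h(B_0\Z^d)\,\psi\bigl(\rho(B_0\Z^d)/T\bigr),
\]
and set $w_T=0$ outside $V$.

We record each row by its direction and its inverse length. Let $K=S^{d-1}\times[0,1]$, and for $|r|\geq1$ put $\iota(r)=(r/|r|,1/|r|)\in K$. A point of $K^e$ is written $(U,\epsilon)$, where $U$ is a matrix with unit rows $u_1,\dots,u_e$ and $\epsilon\in[0,1]^e$. For $U\in V$ let
\[
f^*(U,\epsilon)=\max\Bigl\{\phi(\Lambda(U))-\kappa\sum_i\epsilon_ia_i(U),\ \frac{\phi(\Lambda(U))}{4e}\Bigr\}.
\]
Let $\chi(U,\epsilon)=0$ if there are an index $i$ and a nonzero $k\in\Z^d$ with
\begin{equation}\label{redundant2}
u_i\cdot k\leq\epsilon_i,\qquad u_j\cdot k\leq0\quad(j\neq i),
\end{equation}
and let $\chi(U,\epsilon)=1$ otherwise. Define a function on $K^e$, vanishing for $U\notin V$, by
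\[
W_{T,s}(U,\epsilon)=w_T(U)\,\chi(U,\epsilon)\,f^*(U,\epsilon)^{-s}.
\]

Suppose that $B\in V_\Z$ is primitive, and let $\iota B=(\iota r_1,\dots,\iota r_e)$. Then $\chi(\iota B)=1$ exactly when $a(B)\in\cA$. In that case $f(a(B))=f^*(\iota B)\prod|r_i|$, by homogeneity and~(\ref{comparable}).

We call a Borel function $W$ on $K$ {\it $A$-regular} if $|W|\leq A$ and there is a set $\cK$ of at most $A$ nonzero integer vectors with the following property: $|W(\xi)-W(\xi')|\leq A|\xi-\xi'|$ whenever $\xi$ and $\xi'$ satisfy the same ones among the inequalities $u\cdot k\leq0$ and $u\cdot k\leq\epsilon$, for $k\in\cK$. A Borel function on $K^e$ is {\it $A$-regular} if it is so in each variable, for all values of the others.

\begin{lemma}\label{regular}
We have $f^*\geq T^{-O(1)}$ wherever $w_T\neq0$. For $d-1\leq\sigma\leq d+1$, the function $W_{T,s}$ is $A|s|$-regular with $A\ll T^{O(1)}$.
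\end{lemma}

\begin{proof}
If $w_T(U)\neq0$, then the corresponding $B_0$ has rows of length $O(T)$, so $a_i(U)\geq cT^{-d}$ for all $i$ and some constant $c>0$. Consider the larger, open set of $U\in V$ with all $a_i(U)>\frac c2T^{-d}$. On this set, the bases $\diag(a(U))U$ and $B_0$ of $H$, their inverses, and their first derivatives in $U$ are all bounded by $T^{O(1)}$, by~(\ref{coords}). Lemma~\ref{basic} and the properties of $\omega$ now show that $T^{-O(1)}\leq f^*\ll1$, and that $w_T$ and $f^*$ are locally Lipschitz with constant $\ll T^{O(1)}$. Hence $w_T(f^*)^{-s}$, extended by zero, is bounded and Lipschitz on $K^e$ with constants $\ll T^{O(1)}|s|$.

If (\ref{redundant2}) holds and $w_T(U)\neq0$, then all coordinates of $Uk$ are at most $1$, while $a(U)\cdot Uk=0$. So $|Uk|$, and hence $|k|$, is at most $T^{O(1)}$. We may therefore restrict to such $k$ in the definition of $\chi$ without changing $W_{T,s}$, and we take $\cK$ to be the set of these $k$.
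\end{proof}

\subsection{The cusp}

\begin{lemma}\label{cusp}
The series $Z(s)$ converges absolutely for $\sigma>d$. The terms with $\rho([\Lambda_a])>T$ contribute $O_\sigma(T^{-d})$ in absolute value.
\end{lemma}

\begin{proof}
By (\ref{comparable}) and Lemma~\ref{basic}(a), we have $f(a)\gg(a_1\cdots a_e)^{1/d}\rho([\Lambda_a])$, and $\rho\gg1$ on $\cL$. The sum of $(a_1\cdots a_e)^{-\sigma/d}$ over all positive integer vectors is $\zeta(\sigma/d)^e$.
\end{proof}

\subsection{Large common factors}

\begin{lemma}\label{tail}
Let $c=1/(de^2)$. For $\sigma>d$ and $Y\geq1$,
\[
\sum_{q>Y}\mu(q)^2\sum_{B\in V_\Z,\ q\mid a(B)}\ \prod_i|r_i|^{-\sigma}\ll_\sigma Y^{-c}.
\]
\end{lemma}

\begin{proof}
Restrict to $R_i\leq|r_i|<2R_i$, where the $R_i$ are powers of $2$. By symmetry we may assume $R_1\leq\dots\leq R_e$. Put $R=\prod R_i$, and let $\eta>0$. Each $B$ occurs for $O_\eta(R^\eta)$ values of $q$. Since $\eta$ may be taken small in terms of $\sigma-d$, it suffices to show that $O_\eta(R^{d+\eta}Y^{-c})$ matrices occur at all.

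If a prime $p$ divides $a(B)$, then $B$ has rank at most $e-2$ modulo $p$. So at least two rows lie in the span, modulo $p$, of the rows preceding them. Let $j<i$ be the indices of the first two such rows. There are fewer than $e^2$ possible pairs. Hence a squarefree $q>Y$ dividing $a(B)$ has a divisor $q'\geq Y^{1/e^2}$ all of whose primes give the same pair $(j,i)$.

Fix this pair and the rows $r_1,\dots,r_{i-1}$. As $j\leq d$, the rows $r_1,\dots,r_j$ are independent over $\R$. They therefore have a nonzero $j\times j$ minor, which is $O(R_i^d)$ and is divisible by $q'$. Thus there are $O_\eta(R^\eta)$ choices for $q'$, and each is $O(R_i^d)$.

For each $p\mid q'$, the rows $r_1,\dots,r_{i-1}$ span a space of dimension $i-2<d$ modulo $p$. So $r_i$ lies in a prescribed sublattice of $\Z^d$ of index at least $q'$. The number of choices for $r_i$ is therefore
\[
\ll R_i^d/q'+R_i^{d-1}\ll R_i^d(q')^{-1/d}\leq R_i^dY^{-c}.
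\]
We count the other rows trivially.
\end{proof}

Now define
\begin{equation}\label{ZT}
Z_T(s)=\sum_{q\leq Y}\mu(q)\sum_{B\in V_\Z,\ q\mid a(B)}W_{T,s}(\iota B)\prod_i|r_i|^{-s}.
\end{equation}
If the sum ran over all $q$, then by M\"obius inversion and Proposition~\ref{param} we would obtain $Z(s)$ with each term multiplied by $\psi(\rho([\Lambda_a])/T)$. Lemmas~\ref{regular}--\ref{tail} therefore give $Z(s)-Z_T(s)\ll_\sigma T^{-d}+T^{O(1)}Y^{-c}$ for $d<\sigma\leq d+1$. We take $Y=T^{C_1}$, with $C_1$ sufficiently large in terms of $e$ alone, and conclude that
\begin{equation}\label{approx}
Z(s)-Z_T(s)\ll_\sigma T^{-1}\qquad(d<\sigma\leq d+1).
\end{equation}

\section{Slicing, and the proof of Theorems \ref{main} and \ref{general}}

\subsection{Slicing by the short rows}

Let $\dd u$ be surface measure on $S^{d-1}$, and write $\dd U=\dd u_1\cdots\dd u_e$.

\begin{proposition}\label{slice}
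Let $A\geq1$. Let $W_s$ be functions on $K^e$ that depend holomorphically on $s$ and are $A|s|$-regular for $d-1\leq\sigma\leq d+1$. Put
\[
D(s)=\sum_{r_1,\dots,r_e}W_s(\iota r_1,\dots,\iota r_e)\prod_i|r_i|^{-s},
\]
where each $r_i$ runs over the nonzero vectors in a given class of $\Z^d/q\Z^d$. Then $(s-d)^eD(s)$ extends holomorphically to $d-\frac1e<\sigma<d+1$. It is $O(A^2q|s|^{e+3})$ in the part $\sigma\geq d-\frac1{2e}$ of this strip, and its value at $s=d$ is $q^{-de}\int W_d(U,0)\dd U$.
\end{proposition}

\begin{proof}
For $n\geq0$, define a complex measure $\nu_n$ on $K$, depending on $s$ and on a class modulo $q$, by
\[
\nu_n(W)=\sum_{2^n\leq|r|<2^{n+1}}W(\iota r)|r|^{-s}\;-\;q^{-d}\int_{2^n}^{2^{n+1}}t^{d-1-s}\dd t\int W(u,0)\dd u.
\]
Here $r$ runs over the class. The total variation of $\nu_n$ is $O(2^{n(d-\sigma)})$. We claim that
\begin{equation}\label{cancel}
\nu_n(W)\ll A_0^2\,q\,|s|\,2^{n(d-\sigma-1)}
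\end{equation}
whenever $W$ is $A_0$-regular and $A_0\geq1$.

If $2^n\ll q$, this follows from the bound on the total variation. Otherwise, compare each term of the sum with the mean of $W(\iota r)|r|^{-s}$ over the cube $r+[0,q)^d$. Among the cubes meeting the shell $2^n\leq|r|<2^{n+1}$, consider those that meet its boundary or one of the hyperplanes $r\cdot k\in\{0,1\}$, $k\in\cK$. They have total volume $O(A_0q2^{n(d-1)})$, so their contribution is acceptable. On every other cube the function varies by $O(A_0q|s|2^{-n(\sigma+1)})$. We may thus replace the sum by $q^{-d}$ times the integral over the shell. Finally, $|W(u,\epsilon)-W(u,0)|\leq A_0\epsilon$ unless $0<u\cdot k\leq\epsilon$ for some $k\in\cK$, and such $u$ form a set of measure $O(A_0\epsilon)$. Since $\epsilon\leq2^{-n}$ on the shell, this proves~(\ref{cancel}).

For $\sigma>d$, summation over one row against $|r|^{-s}$ is integration against the measure
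\[
\frac{q^{-d}}{s-d}\,\nu_\infty+\sum_{n\geq0}\nu_n,\qquad\mbox{where }\ \nu_\infty(W)=\int W(u,0)\dd u.
\]
Expanding the product of these $e$ measures gives
\begin{equation}\label{expand}
D(s)=\sum_{I\subset\{1,\dots,e\}}\Bigl(\frac{q^{-d}}{s-d}\Bigr)^{e-|I|}\sum_{(n_i)_{i\in I}}\Bigl(\bigotimes_{i\in I}\nu_{n_i}\otimes\bigotimes_{i\notin I}\nu_\infty\Bigr)(W_s).
\end{equation}
Suppose that $I$ is nonempty, and let $n=\max n_i$. Integrate first over a variable with $n_i=n$, using~(\ref{cancel}) with $A_0=A|s|$, and bound the other measures by their total variations. The corresponding term of the inner sum is
\[
\ll A^2q|s|^3\,2^{-n}\,2^{(d-\sigma)\sum n_i}.
\]
Since $\sum n_i\leq en$, the inner sum converges locally uniformly for $\sigma>d-\frac1e$, and it is $O(A^2q|s|^3)$ for $\sigma\geq d-\frac1{2e}$. Only $I=\emptyset$ contributes to the value of $(s-d)^eD(s)$ at $s=d$.
\end{proof}

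The inner sum in (\ref{ZT}) splits into at most $q^{de}$ series of this kind. By Lemma~\ref{regular}, the function $G_T(s)=(s-d)^eZ_T(s)$ is therefore holomorphic for $d-\frac1e<\sigma<d+1$. Moreover, for some integer $C_2\geq e$ depending only on $e$,
\begin{equation}\label{growth}
G_T(s)\ll(T|s|)^{C_2}\qquad\Bigl(d-\frac1{2e}\leq\sigma<d+1\Bigr).
\end{equation}

\subsection{Removing the truncation}

Let $\eta=1/(8e(C_2+1))$, and consider the function $(G_{2T}(s)-G_T(s))/s^{C_2}$ on the strip $d-\frac1{2e}\leq\sigma\leq d+\eta$. It is $O(T^{C_2})$ throughout by~(\ref{growth}), and $O(T^{-1})$ on the right edge by~(\ref{approx}). For $|\sigma-d|\leq\eta$, the three lines theorem bounds it by
\[
O(T^{-1+4e\eta(C_2+1)})=O(T^{-1/2}).
\]
Summing over $T=2,4,8,\dots$, we see that $G_T$ converges locally uniformly on $|\sigma-d|<\eta$ to a holomorphic function $G(s)\ll|s|^{C_2}$. By (\ref{approx}), we have $G(s)=(s-d)^eZ(s)$ for $\sigma>d$. Thus $Z(s)$ continues meromorphically to $\sigma>d-\eta$. Its only possible pole there is at $s=d$, of order at most $e$.

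\subsection{The leading coefficient}

If $U\in V$, then no nonzero vector $Uk$ has all its coordinates $\leq0$. Hence $\chi(U,0)=1$, and Proposition~\ref{slice} gives
\[
G_T(d)=\sum_{q\leq Y}\mu(q)b(q)\cdot\int w_T(U)\phi(\Lambda(U))^{-d}\dd U,
\]
where $b(q)$ is the proportion of $e\times d$ matrices modulo $q$ whose maximal minors all vanish. The function $b$ is multiplicative, and $1-b(p)=\prod_{j=2}^e(1-p^{-j})$. So the sum over $q$ tends to $1/(\zeta(2)\cdots\zeta(e))$ as $T\to\infty$.

By monotone convergence and polar coordinates in each row, the integral tends to
\[
\frac1{(\log2)^e}\int_{B\in V,\ 1\leq|r_i|\leq2}\omega(B)\,h([\Lambda(B)])\,\phi(\Lambda(B))^{-d}\dd B.
\]
We evaluate this using Proposition~\ref{measure}. The powers of $x_1\cdots x_e$ cancel. For fixed $B_0$, each $\log x_i$ ranges over an interval of length $\log2$. Since $\omega$ sums to $1$ on each orbit, we obtain $(e-1)\zeta(2)\cdots\zeta(d)\int_\cL h\phi^{-d}\dd\Lambda$, which is finite by Lemma~\ref{basic}(a). Therefore
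\begin{equation}\label{Gd}
G(d)=\frac{e-1}{\zeta(e)}\int_\cL h\,\phi^{-d}\dd\Lambda.
\end{equation}

\subsection{Conclusion of the proof}

Let $N(X)=\sum_{a\in\cA,\,f(a)\leq X}h([\Lambda_a])$, and define $P$ by
\[
X^dP(\log X)={\rm Res}_{s=d}\,Z(s)X^s/s.
\]
Then $P$ has degree at most $d$. Its coefficient in degree $d$ is $G(d)/(d\cdot d!)$, which by (\ref{Gd}) is (\ref{leading}) with $\phi$ in place of $\gamma$.

Let $k=C_2+1$. The $k$-fold integral of $N$ from $0$ is
\[
\frac1{2\pi i}\int_{\sigma=d+\eta/2}\frac{Z(s)X^{s+k}}{s(s+1)\cdots(s+k)}\dd s.
\]
Moving the contour to $\sigma=d-\eta/2$ shows that this equals the residue at $s=d$ plus $O(X^{d+k-\eta/2})$. The $k$-th derivative of that residue is $X^dP(\log X)$. Since $N$ is nondecreasing, $N(X)$ lies between the backward and forward $k$-th difference quotients, with step $y$, of its $k$-fold integral. Hence, for $y=o(X)$,
\[
N(X)=X^dP(\log X)+O\bigl(yX^{d-1}\log^dX+y^{-k}X^{d+k-\eta/2}\bigr).
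\]
We take $y=X^{1-\eta/(2k+2)}$ and $\delta=\eta/(2k+3)$. In the case of the genus we must also replace $X$ by $X-\frac12$, which changes the main term by $O(X^{d-1}\log^dX)$. This proves Theorem~\ref{general}, and with it Theorem~\ref{main}.

\section{Three generators (Proof of Theorem \ref{three})}

Let $e=3$. By Theorem~\ref{general}, the constants we seek are $\frac1{12\zeta(3)}\int_\cL\phi^{-2}\dd\Lambda$.

\subsection{An explicit fundamental domain}

The next lemma is the real form of Herzog's description~\cite{Herzog} of the relations among three generators, and of the known formulae for $F$ and $g$ in terms of them (see \cite{Rodseth}, \cite{RGS}).

\begin{lemma}\label{herzog}
Up to a null set, a fundamental domain for $\Gamma$ on $V$ is given by
\[
B=\begin{pmatrix}c_1&-\beta_1\\-\alpha_2&c_2\\-\beta_3&-\alpha_3\end{pmatrix},\qquad \alpha_i,\beta_i>0,\quad c_i=\alpha_i+\beta_i.
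\]
On it we have $\dd B=\dd\alpha\dd\beta$ and
\[
\rho=c_1c_2c_3+\max\{\alpha_1\alpha_2\alpha_3,\beta_1\beta_2\beta_3\},\qquad 2\gamma=c_1c_2c_3+\alpha_1\alpha_2\alpha_3+\beta_1\beta_2\beta_3.
\]
\end{lemma}

\begin{proof}
We may assume that no nonzero vector of $L=B\Z^2$ has a zero coordinate. The lines $z_i=0$ cut the projective line of $L\otimes\R$ into three arcs with irrational endpoints. These arcs are the images of the sectors $\Sigma_i=\{z:z_j<0\mbox{ for }j\neq i\}$. Exactly one Farey triangle has a vertex in each arc, namely the center of the tripod spanned by the three endpoints in the dual tree. Farey triangles correspond to triples of vectors that generate $L$ and have sum zero, up to order and a common sign. Also, a linear relation among three vectors $\lambda_i\in\Sigma_i$ has all its coefficients of one sign. So $L$ has a unique basis $\lambda_1\in\Sigma_1$, $\lambda_2\in\Sigma_2$ with $-\lambda_1-\lambda_2\in\Sigma_3$. This is the first assertion.

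For such $B$ we have
\[
a_1=\alpha_2\alpha_3+c_2\beta_3,\qquad a_2=c_1\alpha_3+\beta_1\beta_3,\qquad a_3=c_1c_2-\beta_1\alpha_2.
\]
Taking $k=(1,0),(0,1),(1,1)$ in (\ref{stair}) shows that $\Pi(B)$ is contained in the rectangle $[0,c_1)\times[0,c_2)$ with the corner $[\alpha_1,c_1)\times[\beta_2,c_2)$ removed. Both sets have area $a_3$, so they agree up to a null set. At the two outer corners, $a'\cdot z$ takes the values
\[
a_1c_1+a_2\beta_2=c_1c_2c_3+\beta_1\beta_2\beta_3,\qquad a_1\alpha_1+a_2c_2=c_1c_2c_3+\alpha_1\alpha_2\alpha_3.
\]
By Lemma~\ref{stairlemma}, the larger of these is $\rho$. Let $t$ be their sum. Since $a_1\alpha_1+a_2\beta_2=a_3c_3$, integrating $2a'\cdot z$ over the two rectangles gives
\[
2a_3\gamma=c_1c_2(t-a_3c_3)-\beta_1\alpha_2t=a_3(t-c_1c_2c_3).
\]
The formulae extend to the whole domain by continuity.
\end{proof}

\subsection{Evaluation of the integrals}

Integrate $\phi^{-2}$ over the part $1\leq\beta_i\leq2$ of this domain and apply Proposition~\ref{measure}, as in \S5.3. This shows that $2\zeta(2)\int_\cL\phi^{-2}\dd\Lambda=J_\phi$, where $J_\phi$ is the integral of $\phi^{-2}$ over $\alpha=(u,v,w)\in\R_{>0}^3$ with $\beta=\one$. The constants in Theorem~\ref{three} are thus $J_\phi/(4\pi^2\zeta(3))$.

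For the genus, we integrate over $w$, then over $v$, and then put $t=u/(1+u)$:
\begin{align*}
J_\gamma&=4\int_0^\infty\!\!\int_0^\infty\frac{\dd v\dd u}{(2+u+v+uv)(1+u+v+2uv)}\\
&=4\int_0^\infty\log\frac{(2+u)(1+2u)}{(1+u)^2}\,\frac{\dd u}{1+3u+u^2}
=4\int_0^1\frac{\log(2+t-t^2)}{1+t-t^2}\dd t.
\end{align*}

For the Frobenius number, inverting $u,v,w$ shows that the regions $uvw<1$ and $uvw>1$ contribute equally. The same steps give
\begin{align*}
J_\rho&=2\int_0^\infty\!\!\int_0^\infty\frac{\dd v\dd u}{(2+u+v+uv)(1+u+uv)(1+v+uv)}\\
&=2\int_0^\infty\Bigl(\frac{1}{1+u+u^2}\log\frac{(1+u)^2}{u}-\log\frac{(1+u)^2}{u(2+u)}\Bigr)\frac{\dd u}{1+u}.
\end{align*}
Expanding in powers of $(1+u)^{-2}$, we find that the second term contributes $-\zeta(2)$. By the symmetry $t\mapsto1-t$, the first contributes
\[
-2\int_0^1\frac{(1-t)\log(t-t^2)}{1-t+t^2}\dd t=-2\int_0^1\frac{\log t}{1-t+t^2}\dd t=2\sum_{n\geq1}\frac{(-1)^{n-1}\chi_{-3}(n)}{n^2},
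\]
which is $3L(2,\chi_{-3})$. This proves Theorem~\ref{three}.

\section{Semigroups of a given genus (Proof of Theorem \ref{single})}

We first find a cone in $V$ on which prescribing the genus is a linear equation in the last row. We then sieve the other rows so that this equation has many primitive solutions.

\subsection{A polynomial formula for the genus}

Fix a matrix in $V$ whose rows $r_i^*$ satisfy $r_i^*\cdot k\neq0$ for all $i$ and all nonzero $k\in\Z^d$, and whose first $d$ rows have positive determinant. Let $\cN_i$ be a small closed ball centered at $r_i^*$. Let $\cC\subset V$ be the set of $B$ with $r_i\in\R_{>0}\cN_i$ for all $i$, and let $\cC'$ be the corresponding set of $B'$. Implied constants may now depend on these choices. We write $m$ for the polynomial $\det B'$, which equals $a_e$ on $\cC$.

The proof of the next lemma begins by showing that the staircase of a generic matrix has a locally constant combinatorial type; compare B\'ar\'any and Scarf~\cite{BS}.

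\begin{lemma}\label{poly}
If the $\cN_i$ are small enough, there is a vector $v$ of $d$ polynomials in $\Z[B']$ such that:
\begin{itemize}
\item[{\rm (a)}] $2\gamma(\Lambda(B))-a_1-\dots-a_d=r_e\cdot v$ for $B\in\cC$;
\item[{\rm (b)}] $v$ has degree at most one in each row, and its entries have no common factor in $\Z[B']$;
\item[{\rm (c)}] $v\in2\Z^d$ whenever $B'\in\cC'$ is integral and $m$ is odd;
\item[{\rm (d)}] if $q$ is $4$ or an odd prime, then some integer matrix $B'$ has $\gcd(m,q)=1$ and $v\not\equiv0\pmod q$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $r_i\in\cN_i$ for all $i$. For each $j\leq d$, choose $k_j\in\Z^d$ with $r_i^*\cdot k_j<0$ for all $i\neq j$. The terms $k=k_j$ in (\ref{stair}) confine $\Pi(B)$ to a fixed bounded box. Suppose that $z$ is in this box, that $z\geq B'k$, and that $r_e\cdot k\leq0$. Then the coordinates of $Bk$ are bounded above. As $a\cdot Bk=0$, the vector $k$ lies in a fixed finite set $\cK$, which we take to contain $0$ and the $k_j$.

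Shrink the $\cN_i$ so that $r_i\cdot(k-k')$ has a constant nonzero sign for each $i$ and all distinct $k,k'\in\cK$. Then $\Pi(B)$ meets every class exactly once. It is a disjoint union of boxes whose $j$-th sides have the form $[r_j\cdot k,\,r_j\cdot k')$, where the list of vectors $k,k'$ involved is independent of $B$. Both statements extend to $\cC$ by scaling the rows.

It follows that $\tau=2\int_{\Pi(B)}z\dd z$ is given by a vector of polynomials in $\Z[B']$. Its entry $\tau_j$ is homogeneous of degree $2$ in $r_j$, and of degree $1$ in each other row. Define
\[
v=(B')^{-1}(m\one-\tau).
\]
Lemma~\ref{stairlemma} gives $2\gamma=a'\cdot\tau/m$, and $a'=-mr_e(B')^{-1}$. This proves (a).

If $B'\in\cC'$ is integral, then $\Pi(B)$ is a union of $m$ unit cubes, so
\[
\tau-m\one=2\sum_{z\in\Pi(B)\cap\Z^d}z.
\]
The sum runs over a set of representatives of $\Z^d/B'\Z^d$. The sum of all elements of a finite abelian group is killed by $2$, and it vanishes if the order is odd. Hence $v\in\Z^d$, and (c) holds.

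We deduce that $v$ is a polynomial. Otherwise, some entry of $mv=\adj(B')(m\one-\tau)$ is not divisible by the irreducible polynomial $m$. It is then nonzero at some singular integer matrix, since these are Zariski dense in $\{m=0\}$. Choose a prime $p$ not dividing this value, and an integral $B'\in\cC'$ congruent to that matrix modulo $p$. Then $v(B')$ is not integral, a contradiction. By Gauss's lemma, $v$ has integer coefficients.

Now $v=\adj(B')\one-(B')^{-1}\tau$, and the second term is a polynomial homogeneous of degree one in every row. So $v$ has degree at most one in each row, and $v(0)=0$. On setting $r_j=0$, the vector $v$ becomes the $j$-th column of $\adj(B')$, whose entries have no common factor. A common factor of the entries of $v$ therefore becomes $\pm1$ when any one row is set to zero. If it were nonconstant, it would involve every row, and $v$ would be the product of this factor and a nonzero constant vector. This contradicts $v(0)=0$, and proves (b).

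For (d), take $B'=\diag(\pm1,1,\dots,1)$. The first entry of $B'v$ is $\pm1-\tau_1$, with the same value of the polynomial $\tau_1$ for both signs. These two numbers cannot both be divisible by $q$.
\end{proof}

\subsection{Sieving the first $d$ rows}

We use the following form of Ekedahl's sieve.

\begin{lemma}[Browning--Heath-Brown {\cite[Lemma 2.1]{BHB}}]\label{bhb}
Fix polynomials with no common factor in $\Z[t_1,\dots,t_N]$. Let $R_1,\dots,R_N,M\geq2$ and $R=\prod R_i$. The number of integer points with $|t_i|\leq R_i$ at which all the polynomials are divisible by a common prime $p>M$ is
\[
\ll\frac{R\log R}{M\log M}+\frac{R\log R}{\min_iR_i}.
\]
\end{lemma}

Let $g$ be large, and put $n=2g-1$ and $\eta=1/(10d)$. Choose powers of two $y_1,\dots,y_d$ in $[g^\eta,g^{2\eta}]$, and set $y=\prod y_j\leq g^{1/5}$. Let $\cR$ be the set of integral $B'$ with $r_j\in y_j\cN_j$ for all $j\leq d$. On $\cR$ we have $m\asymp y$ and $|v|\ll y$. For $q\leq g^{3\eta/4}$, each residue class of matrices modulo $q$ contains $\asymp y^d/q^{d^2}$ elements of $\cR$.

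We call $B'\in\cR$ {\it good} if $\gcd(m,2n)=1$, the vector $v/2$ is primitive, and the entries of $\adj(B')$ have no common factor.

\begin{lemma}\label{good}
The number of good $B'\in\cR$ is $\gg y^d/\log\log g$.
\end{lemma}

\begin{proof}
Let $Y=\frac\eta{10}\log g$. Let $\cE$ be the set of $B'\in\cR$ such that no prime $p\leq Y$ divides either $m$ or the vector $v/2$. This is a condition modulo $2\prod_{p\leq Y}p\leq g^{\eta/4}$. Each of the equations $v=0$ and $\adj(B')=0$ defines a variety of codimension at least two, and so holds modulo $p$ for a proportion $O(p^{-2})$ of all matrices. The local density of $\cE$ at $p\leq Y$ is therefore $1-1/p+O(p^{-2})$, and it is positive by Lemma~\ref{poly}(d). Thus $|\cE|\gg y^d/\log Y$.

An element of $\cE$ can fail to be good only at a prime $p>Y$. If $p\leq g^{\eta/2}$, then by the Chinese remainder theorem the proportion of $\cE$ failing at $p$ is $O(p^{-2})$ when $p\nmid n$, and $O(p^{-1})$ when $p\mid n$. The sum of these proportions is
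\[
\ll\frac1Y+\frac{\log g}{Y\log Y}=o(1).
\]
By Lemma~\ref{bhb}, only $O(y^dg^{-\eta/2}\log g)$ elements of $\cR$ have $v$ or $\adj(B')$ divisible by a prime $p>g^{\eta/2}$. Finally, $O(1)$ such primes divide $n$. For each of them, if $p\mid m$ then some row lies in the span of the preceding rows modulo $p$, and this happens for $O(y^d(p^{-1}+g^{-\eta}))$ elements of $\cR$. All these losses are $o(|\cE|)$.
\end{proof}

\subsection{Choosing the last row}

Fix a good $B'$. We count the vectors $r_e\in\Z^d\cap\R_{>0}\cN_e$ for which $B$ is primitive and
\begin{equation}\label{linear}
r_e\cdot v=n+m.
\end{equation}
For each of them, $a(B)$ generates a semigroup of genus $g$, by Proposition~\ref{formulae} and Lemma~\ref{poly}(a).

When the last row is $r_e^*$, we have $\gamma(\Lambda(B))\asymp y$, while $a_j\ll y/y_j$ for $j\leq d$. So $r_e^*\cdot v$ is positive and $\asymp y$. The hyperplane (\ref{linear}) therefore meets $\R_{>0}\cN_e$ in a set containing a $(d-1)$-dimensional ball of radius $\asymp g/y$.

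Since $n+m$ is even and $v/2$ is primitive, the integer solutions of (\ref{linear}) form a coset of a lattice of rank $d-1$ and covolume $|v|/2\ll y$. This lattice has a basis of vectors of length $O(y)$.

The matrix $B$ is primitive if and only if, for each $p\mid m$, the vector $r_e$ lies outside the row space of $B'$ modulo $p$. Indeed, that row space is a hyperplane through the origin, because $\adj(B')\not\equiv0\pmod p$. On the other hand, (\ref{linear}) defines a hyperplane modulo $p$ that avoids the origin, because $p\nmid n$. Hence, among the solutions of (\ref{linear}) modulo $m$, the proportion giving primitive $B$ is at least
\[
\prod_{p\mid m}\Bigl(1-\frac1p\Bigr).
\]
We restrict to the good matrices in $\cE$, which are the ones counted in the proof of Lemma~\ref{good}. For these, all prime factors of $m$ exceed $Y$, so the product is $1-o(1)$. The primitivity condition is periodic, with a period cell of diameter $O(y^2)=o(g/y)$. The number of suitable $r_e$ is thus
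\[
\gg(g/y)^{d-1}/y=g^{d-1}/y^d.
\]

Summing over $B'$ gives $\gg g^{d-1}/\log\log g$ matrices $B$ for each choice of $(y_1,\dots,y_d)$. There are $\gg(\log g)^d$ choices, and they give disjoint sets $\cR$ when the $\cN_j$ are small.

For $B\in\cC$, the matrix $U$ of unit rows lies in a fixed compact subset of $V$. This has two consequences. First, (\ref{redundant2}) would give $1\leq|k|\ll\max_i\epsilon_i$, which is impossible here because all the rows have length $\gg g^\eta$. So our matrices are not redundant. Second, $B_0$ lies in a fixed compact subset of $\cB$, so each $\Gamma$-orbit meets $\cC$ in $O(1)$ points. By Proposition~\ref{param}, each semigroup is obtained $O(1)$ times. This proves~(\ref{lower}).

Finally, by Theorem~\ref{main}, the inequality $n(g,e)>g^{e-2}(\log g)^{e-1}\log\log g$ holds for only $O(X/\log\log X)$ integers $g\in[X/2,X]$. Together with (\ref{lower}), this completes the proof of Theorem~\ref{single}.

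\end{document}
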